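# Electrically triggering a single quantum dot without refilling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We propose a voltage cycle that obtains one X⁺ photon per period from a quantum dot, even though holes are injected at random and for longer than the radiative lifetime. Coulomb blockade of the electrons alone reduces the hole number to exactly two, and a voltage step then admits one electron. Within a Markov model we prove bounds on efficiency, multiphoton emission and timing jitter. For a 450 ps lifetime and 10 ps tunneling and capture times, they give a one-photon probability above 99.7%, $g^{(2)}(0)<6\times10^{-4}$, and an indistinguishability above 94% before pure dephasing. We also prove that conventional pair injection into such a dot cannot match these figures with any pulse shape. The work is theoretical.

&nbsp;

A quantum dot (QD) in a diode emits single photons without a pump laser [1]. Ellis *et al.* used an oxide aperture to address one dot electrically and obtained $g^{(2)}(0)<0.5$ on its X⁺ line [2]. They attributed part of the residual signal to refilling of the dot, and concluded that the drive pulse must be shorter than the 450 ps lifetime. There are three main responses to this problem [3]. The first is faster driving, with which a micropillar diode has reached 61% efficiency, $g^{(2)}(0)=0.076$ and 41% indistinguishability [4]. The second is to Stark-shift the line briefly into a filter. This gave $g^{(2)}(0)=0.03$ and 64% visibility, but kept only 31 ps of an 800 ps decay [5]. The third is a turnstile, which is deterministic in principle but needs regulated tunneling of both electrons and holes [6–8]. One proposal regulates only the electron, but that electron recombines with a sea of holes, at the expense of spectral purity [9].

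In this letter we show that a dot can act as a turnstile on a discrete transition with no regulation of the hole supply. At a suitable bias, a dot with three or more holes attracts an electron, whereas a dot with two does not. Surplus holes therefore recombine until exactly two remain, and these can be stored until the supply has died away. The ingredients are known: control of exciton charge by Coulomb blockade [10], electrical readout of optically created stored carriers [11], and spectral selection of one step in a cascade [12]. To our knowledge, their use to prepare a definite hole number from a random current is new, as are the bounds below.

We consider a dot under a current aperture, tunnel-coupled to the n-contact. A barrier on the p-side retains holes and passes them only under strong forward bias. The configuration $(n,m)$ has $n$ electrons and $m$ holes, each at most $N$, with $N\ge3$. We collect only the X⁺ line, $(1,2)\to(0,1)$. Relaxation within the dot is taken to be instantaneous, and each transition between configurations is a Markovian quantum jump.

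The total recombination rate is at most $\gamma\min(n,m)$. It is at least $\gamma$ when $n\ge1$ and $m\ge2$, because a full hole s-shell always offers a bright partner. Thus X⁺ decays at rate $\gamma$. Its pure dephasing rate is $\gamma^*$. Holes are captured at a rate that may depend on the configuration but never exceeds $p(t)$. For a period $T_r$, the remaining hole dose is $\Lambda(t)=\int_t^{T_r}p\,dt'$.

To locate the operating points, we write the energy needed to add an electron to $(n,m)$ as

$$E=e_n-(m-n)U-\mu .\tag{1}$$

Here $e_0=e_1\le e_2\le\dots$ are orbital energies, $U$ is the charging energy, and the bias sets the Fermi level $\mu$. Tunneling that releases at least $U/2$ has rate at least $\Gamma$. Tunneling that costs at least $U/2$ is called blocked. Blocked tunneling and hole leakage have total rate at most $\nu$ in every configuration. Equation (1) is used only to justify the rate conditions in the following four steps.

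1. *Fill*, from $-t_G$ to $t_1$. The bias is high enough that electrons enter at rate at least $\Gamma$ whenever $n<N$, and their exit is blocked. After the lead time $t_G$, the bias is raised further to inject holes.

2. *Return*, from $t_1$ to $t_2$. The bias falls with any waveform. We require the hole supply to outlast this edge: from $t_1-t_G$ until $t_3=t_2+t_G$, the capture rate is at least $p_0$ whenever $m<N$.

3. *Store*, from $t_2$ to $t_5$, at $\mu=e_0-5U/2$. Electrons in excess of $\max(m-2,0)$ leave at rate at least $\Gamma$, and their entry is blocked. If $m\ge3$, a first electron enters at rate at least $\Gamma$, and its exit is blocked.

4. *Trigger*, from $t_5$. The level $\mu$ is ramped linearly to $e_0-3U/2$. Electron entry into $(0,1)$ and $(1,2)$ stays blocked. The transition $(0,2)\to(1,2)$ and its reverse have the sequential-tunneling rates

$$w=2\Gamma f,\qquad v=\Gamma(1-f),\qquad f=\frac1{1+e^{-u/\theta}} .\tag{2}$$

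In Eq. (2), $u$ is the time from the level crossing, $\theta=k_BT/\dot\mu$, and the factor 2 counts spin. Stopping the ramp changes these rates by at most $2\Gamma e^{-U/2k_BT}$, which we include in $\nu$. The trigger level is held until $u=t_h$, and the bias then returns to the fill level by $T_r-t_G$.

Let $k$ be the number of X⁺ photons in the whole period, and let $P_1$ be the probability that $k=1$. Let $G(t,t')$ be the first-order correlation function of the line, normalized so that $\int G(t,t)dt=\langle k\rangle$. We use the standard measures

$$g^{(2)}(0)=\frac{\langle k(k-1)\rangle}{\langle k\rangle^2},\qquad M=\iint|G|^2dt\,dt'=\langle k\rangle^2I,$$

where $I$ is the indistinguishability of photons of equal polarization.

Put $\gamma'=\gamma+\nu$ and $\kappa=\min(\Gamma,p_0)/2-N\gamma'$, and assume $\kappa>0$. Our main result is that, whatever the state of the dot at $-t_G$,

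$$P_1\ge1-L-\varepsilon,\tag{3}$$

$$g^{(2)}(0)\le\frac{2\varepsilon\,[1+\varepsilon+\gamma(1+N\ln2)/\kappa]}{(1-L)^2},\tag{4}$$

$$M\ge I_0e^{-\gamma J}-4L,\qquad \langle k\rangle\le1+\varepsilon,\tag{5}$$

provided $L<1$. Here $I_0=\gamma/(\gamma+2\gamma^*)$ is the limit set by dephasing alone. For any $t_4$ between $t_3$ and $t_5$, the three error terms are

$$\varepsilon=\gamma\left[N!\Big(\frac{\gamma'}{\Gamma}\Big)^{N-1}t_1+\frac{N!}{2}\Big(\frac{\gamma'}{p_0}\Big)^{N-2}(t_3-t_1)+\frac{\nu}{\Gamma}(t_5-t_3)+\frac{3\cdot2^Ne^{-\kappa t_G}}{\kappa}\right]+\Lambda(t_5),\tag{6}$$

$$L=\frac{N!}{2}\Big(\frac{\gamma'}{p_0}\Big)^{N-2}+2^{N+1}e^{-\kappa t_G}+\Lambda(t_4)+\nu T_r+5^{N-2}e^{-3\gamma(t_5-t_4)/4}+\eta,\tag{7}$$

$$J=\frac1\Gamma+6\theta\ln2+\frac{5\pi^2}{6}\Gamma\theta^2,\tag{8}$$

with $\eta=e^{-\gamma t_h/2}+\Gamma\theta e^{-t_h/4\theta}+e^{-\Gamma t_h/4}$.

Fix the radiative lifetime, the durations of the fill and return, and the decay time of the hole supply at any values. Within the model, $\varepsilon$, $L$ and $\gamma J$ can still be made arbitrarily small together. It suffices to take $\Gamma$ and $p_0$ large, the waits long, and then $\theta$, $\nu$ and any fresh hole injection before the next pulse small.

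The derivation rests on one estimate, which we use three times. Suppose an integer $d\in\{0,\dots,N\}$ falls at rate at least $r$ whenever $d\ge1$. Suppose it rises only in unit steps, at rate at most $\lambda_d$, where $r/2>\lambda_0\ge\lambda_1\ge\dots$. Then after a time $t$, from any initial state,

$$P(d\ge j)\le\prod_{i=0}^{j-1}\frac{\lambda_i}{r}+2^Ne^{-(r/2-\lambda_0)t}.\tag{9}$$

To prove this, take a birth–death chain $q$ with exactly these rates, started at $N$. Whenever $d=q$, pair each rise of $d$ with a rise of $q$, and each fall of $q$ with a fall of $d$. Otherwise let them jump independently. This keeps $d\le q$. A stationary copy of the chain can be kept below $q$ in the same way, and the two have merged once $q$ reaches zero.

Until that time, $2^qe^{(r/2-\lambda_0)t}$ is a supermartingale. The probability that they have not merged is therefore at most the second term of Eq. (9). Detailed balance gives stationary weights with $\pi_{i+j}\le\pi_i\prod_{l<j}(\lambda_l/r)$, and summing over $i$ gives the first term.

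We first apply Eq. (9) to emission before the trigger. Define the electron excess $x=\max\{0,\,n-\max(m-2,0)\}$. Neither recombination nor hole capture can increase $x$, so during storage it rises at rate at most $\nu$. The X⁺ state has $n=1$, $m=2$ and $x=1$, and in each interval one of these is unlikely:

| Interval | $d$ | $j$ | $r$ | $\lambda_i$ | First term of Eq. (9) |
|---|---|---|---|---|---|
| $0$ to $t_1$ | $N-n$ | $N-1$ | $\Gamma$ | $(N-i)\gamma'$ | $N!(\gamma'/\Gamma)^{N-1}$ |
| $t_1$ to $t_3$ | $N-m$ | $N-2$ | $p_0$ | $(N-i)\gamma'$ | $\tfrac12N!(\gamma'/p_0)^{N-2}$ |
| $t_3$ to $t_5$ | $x$ | $1$ | $\Gamma$ | $\nu$ | $\nu/\Gamma$ |

The second row shows that lingering holes, which normally cause refilling, here suppress unwanted emission. In every row the rate conditions hold for a time $t_G$ before the interval begins, and $r/2-\lambda_0\ge\kappa$. Multiplying Eq. (9) by $\gamma$ and integrating, we find that the mean number of X⁺ photons before $t_5$ is at most $S=\varepsilon-\Lambda(t_5)$.

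Each X⁺ photon leaves one hole, so any further X⁺ photon needs a new capture. The mean number emitted after $t_5$ is thus at most $1+\Lambda(t_5)$, which gives $\langle k\rangle\le1+\varepsilon$. Likewise, $k\ge2$ requires a photon before $t_5$ or a capture after it. Hence

$$P(k\ge2)\le\varepsilon.\tag{10}$$

To count photon pairs, we condition on an emission at time $t$. If $t\ge t_5$, the mean number of later photons is at most $\Lambda(t_5)$. If $t<t_5$, we restart Eq. (9) at $t$. This adds at most $\min\{1,2^Ne^{-\kappa(t'-t)}\}$ to the bound on the X⁺ population at a later time $t'$. That function integrates to $(1+N\ln2)/\kappa$. Combining the two cases gives

$$\tfrac12\langle k(k-1)\rangle\le S\Big[1+\varepsilon+\frac{\gamma(1+N\ln2)}{\kappa}\Big]+\Lambda(t_5)[1+\Lambda(t_5)].\tag{11}$$

We next show that storage prepares $(0,2)$. By Eq. (9), the dot has $m\ge3$ and $x=0$ at $t_3$, except with probability bounded by the first two terms of Eq. (7). If no blocked or leakage event occurs, $x$ then stays zero. In that case $m$ cannot fall below two, since a dot with $m=2$ and $x=0$ holds no electron.

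If in addition no hole is captured between $t_4$ and $t_5$, at most $N-2$ recombinations remain after $t_4$. Each is preceded by at most one wait for an electron. The time $Y$ needed to reach $(0,2)$ is therefore stochastically bounded by a sum of independent exponentials, $N-2$ of rate $\gamma$ and $N-2$ of rate $\Gamma$. Since $\Gamma>6\gamma$,

$$\langle e^{3\gamma Y/4}\rangle\le\Big[\frac{4}{1-3\gamma/4\Gamma}\Big]^{N-2}\le5^{N-2}.$$

Markov's inequality gives the fifth term of Eq. (7). Let $\delta$ be the probability that the dot is not in $(0,2)$ at $t_5$, and let $\beta$ be the integral of $p+\nu$ over the trigger step. Adding the probabilities of the excluded events, we obtain

$$\delta+\beta+\eta\le L.\tag{12}$$

During the trigger the electron may tunnel in and out several times. We describe this by a process $\xi(u)\in\{0,1\}$ that starts at zero and switches with the rates (2) for all later times, ignoring emission. Let $s$ be the time of its last entry, and $A$ the time it spends at $\xi=1$ before $s$. A dot prepared in $(0,2)$ follows $\xi$ until it emits, unless a process counted in $\beta$ intervenes.

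Without such an intervention, the probability of no emission by $t_h$ is at most

$$\langle e^{-\gamma\max(t_h-s,0)}\rangle\le e^{-\gamma t_h/2}+P(s>t_h/2)\le\eta.\tag{13}$$

The last step holds because $s>t_h/2$ requires either an exit after $t_h/4$, or $\xi=0$ throughout $[t_h/4,t_h/2]$, where $w\ge\Gamma$. Equations (12) and (13) give $P(k=0)\le L$. With Eqs. (10) and (11), this proves Eqs. (3) and (4).

We now bound the jitter. The occupation $P_{\rm on}=P(\xi=1)$ starts at zero and relaxes toward the increasing function $2f/(1+f)$, so $P_{\rm on}\le2f$. The probability of an exit after $u$ is at most $\int_u^\infty v\,du'=\Gamma\theta\ln(1/f)$. Thus

$$\langle A\rangle\le2\Gamma\theta\int_{-\infty}^\infty f\ln(1/f)\,du=\frac{\pi^2}{3}\Gamma\theta^2 .$$

For $u<0$ we have $P(s\le u)\le2f$. For $u>0$ we have $P(s>u)\le P_{\rm off}+\Gamma\theta\ln(1/f)$, where $P_{\rm off}=1-P_{\rm on}$. The rate equation implies $\dot P_{\rm off}\le-2\Gamma P_{\rm off}+2\Gamma(1-f)$, so $\int_0^\infty P_{\rm off}\,du\le1/(2\Gamma)+\theta\ln2$. Integrating both tails gives

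$$\langle|s|\rangle\le\frac1{2\Gamma}+3\theta\ln2+\frac{\pi^2}{12}\Gamma\theta^2,\qquad\text{so}\qquad 2\langle A\rangle+2\langle|s|\rangle\le J.\tag{14}$$

For $u'>u$, the quantum regression theorem gives

$$|G(u,u')|=\gamma P_{(1,2)}(u)\exp\Big[-\gamma^*(u'-u)-\tfrac12\int_u^{u'}\big(R_{(1,2)}+R_{(0,1)}\big)\Big],$$

where $R$ is the total escape rate from a configuration. The Stark shift during the ramp affects only the phase of $G$. Within the trigger step, escape by processes other than $\gamma$ and $v$ multiplies this expression by at least $e^{-\beta}$. The population obeys

$$P_{(1,2)}(u)\ge(1-\delta)e^{-\beta}\big\langle\xi(u)\,e^{-\gamma\int^u\xi}\big\rangle .$$

Also, $\exp(-\frac12\int_u^{u'}v)$ is at least the probability that $\xi$, if equal to one at $u$, never exits again. Together these give

$$|G(u,u')|\ge(1-\delta)e^{-2\beta}e^{-\gamma^*|u-u'|}\langle\phi(u)\phi(u')\rangle,$$

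where $\phi(u)=\sqrt\gamma\,e^{-\gamma(A+u-s)/2}$ for $u\ge s$, and zero otherwise.

We square this using an independent copy $(A',s')$ and integrate over all times:

$$\iint e^{-2\gamma^*|u-u'|}\langle\phi(u)\phi(u')\rangle^2\,du\,du'=I_0\big\langle e^{-\gamma(A+A'+|s-s'|)}\big\rangle\ge I_0e^{-\gamma J}.$$

The inequality follows from Jensen's inequality and Eq. (14). By the Cauchy–Schwarz inequality and Eq. (13), the region where either time exceeds $t_h$ contributes at most $2\eta$. Hence $M\ge I_0e^{-\gamma J}-2\delta-4\beta-2\eta$, and Eq. (12) completes the proof of Eq. (5).

To illustrate the bounds we take $1/\gamma=450$ ps from Ref. [2]. The other values are design assumptions:

- The dot has $N=6$, $U=20$ meV and $1/\nu=25$ µs, at 4.2 K. Charging with six electrons [13] and hole trapping behind a barrier [14] have been observed in separate devices.
- The tunneling and capture times are $1/\Gamma=1/p_0=10$ ps. The trigger ramp lasts 110 ps, so $\theta=2$ ps.
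- After $t_3$ the capture rate is at most $(1\text{ ps})^{-1}e^{-(t-t_3)/\tau}$, with $\tau=450$ ps. We allow a further dose of $10^{-6}$ before the period ends.
- In units of the lifetime, $(t_G,t_1,t_2,t_3,t_4,t_5,t_h)=(1,2,3,4,18,36,16)$. This fits within $T_r=25$ ns.

The injection pulse is then twice the lifetime, and its falling edge takes a further lifetime. The five terms of Eq. (6) are approximately $(7.8,\,175.6,\,12.8,\,0.8,\,1.0)\times10^{-6}$, so $\varepsilon<2\times10^{-4}$. Equations (7) and (8) give $L<2.7\times10^{-3}$ and $J=21.6$ ps. Therefore

$$P_1>0.997,\qquad g^{(2)}(0)<6\times10^{-4},\qquad M>0.953\,I_0-0.011.\tag{15}$$

Without pure dephasing, both $M$ and $I$ exceed 0.94. Halving $1/p_0$ lowers the bound on $g^{(2)}(0)$ below $10^{-4}$.

Finally, we show that pulse shaping cannot give these figures under conventional injection. We use the usual ladder model, with constant decay rates and no time gate. Electron–hole pairs reach an initially empty dot as a Poisson process of arbitrary time-dependent rate, and are discarded if the dot is full. The dot holds at least two pairs. Its lowest two transitions have rates $\gamma$ and $\gamma_2$, and the lowest is collected. The number $K$ of arrivals is Poissonian, so $P(K=1)\le1/e$.

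Suppose $K\ge2$ and only one photon is emitted on this line. The dot cannot have emptied between arrivals, so it holds at least two pairs after the last one. The photon then starts after an exponential delay $D$ of rate $\gamma_2$. Its state is a mixture of time translates of a state with the known cascade purity $\langle e^{-\gamma|D-D'|}\rangle=\gamma_2/(\gamma+\gamma_2)$ [15]. Histories with $k\ge2$ add to $G$ a positive kernel of trace at most $\langle k(k-1)\rangle$. The triangle inequality for the Hilbert–Schmidt norm now gives

$$\sqrt M\le\frac1e+\Big(1-\frac1e\Big)\sqrt{\frac{\gamma_2}{\gamma+\gamma_2}}+\langle k(k-1)\rangle.\tag{16}$$

Our dot has $\gamma_2\le2\gamma$. Every conventional pulse with $\langle k(k-1)\rangle\le10^{-3}$ therefore has $M<0.79$, even if it is instantaneous and there is no dephasing. The corresponding value in Eq. (15) exceeds 0.94.

A slow supply also limits $P_1$. Take a three-level ladder, as in Ref. [2], and suppose the pair arrival rate cannot fall faster than $e^{-t/\tau}$. The logarithm of the remaining dose then falls at a rate of at most $1/\tau$. Given $K$, the remaining doses at the arrivals are ordered uniform variables. Their successive logarithmic gaps, counted back from the last arrival, are independent exponentials of rates $l=1,\dots,K-1$ [16]. The time gaps are at least $\tau$ times these.

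For $K\ge2$, a single photon requires one pair to survive the first gap. The dot, which starts every later gap with two pairs, must also not empty during any of them. With $a=\gamma\tau$ and $b=\gamma_2\tau$, this has probability at most

$$F_K=\frac{K-1}{K-1+a}\prod_{l=1}^{K-2}\Big[1-\frac{ab}{(l+a)(l+b)}\Big].$$

Since $F_{K+1}/F_K=1+a(1-b)/[(K+a)(K-1+b)]$, the sequence is monotonic. It runs from $1/(1+a)$ to $a!\,b!/(a+b)!$, by Euler's product for the factorial function. Every pulse thus obeys

$$1-P_1\ge\Big(1-\frac1e\Big)\Big[1-\max\Big\{\frac1{1+a},\frac{a!\,b!}{(a+b)!}\Big\}\Big].\tag{17}$$

If pairs linger for the same 450 ps as the holes in our example, and $\gamma_2=2\gamma$, then $P_1<0.69$.

Equation (15) is a prediction for emission at the dot, whereas the measurements in Refs. [2,4,5] include background light and dephasing. We have omitted collection loss, leakage of other lines through the filter, Auger processes and phonon sidebands. Cotunneling enters only through $\gamma^*$, and Eq. (2) requires $\hbar\Gamma$ and $\hbar/\theta$ to be small compared with $\pi k_BT$. In our example these ratios are 0.06 and 0.3. The X⁺ photon is unpolarized, so a polarizer halves the flux. The cycle also needs a hole supply that outlasts the return edge, and its waiting times set a 40 MHz clock in our example.

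We have shown that, within this model, Coulomb blockade of one carrier type suffices to turn a slow, random injection current into single photons with small timing jitter. The cycle removes the need for injection pulses shorter than the lifetime, and it exceeds limits that bind every conventional pulse shape. It uses two electrical terminals, which makes oxide-apertured microcavity diodes a natural setting for an experimental test.
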